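# Subexponential Algorithms for Paths and Partial Domination on Classes with Sublinear Separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed paths with $k$ vertices can be found in time subexponential in $k$ on minor-free graphs and on graphs of polynomial growth. We show that small separators alone are sufficient. Consider a class in which all $m$-vertex subgraphs have balanced separators of size $O(m^\alpha)$, where $\alpha<1$. On such a class, a lightest directed path or cycle with $k$ vertices can be found deterministically in time $2^{O(k^{1-\varepsilon})}n^{O(1)}$ for some $\varepsilon>0$, and partial dominating set can be solved in time $2^{\tilde O(k^\alpha)}n^{O(1)}$. For graphs of growth rate $\delta$ we find paths and Steiner trees in time $2^{\tilde O(k^{1-1/\delta})}n^{O(1)}$, which closes a gap left by Marx and Pilipczuk. On the other hand, there is a class with separators of size $O(\sqrt m)$ on which Steiner trees with $k$ vertices cannot be found in time $2^{o(k)}n^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

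## 1 Introduction

Color coding finds a path with $k$ vertices in any directed graph in time $2^{O(k)}n^{O(1)}$ [2]. Under the exponential time hypothesis (ETH), the exponent cannot be made sublinear in $k$. Sparse inputs often allow better algorithms. Bidimensionality gives an exponent of order $\sqrt k$ for many problems on minor-free graphs [5], but it does not apply to directed or weighted paths.

After first steps by Dorn et al. [6] and Tazari [25], Fomin et al. [13] handled these problems on apex-minor-free graphs by *low-treewidth pattern covering*. Their randomized algorithm samples a subgraph of small treewidth that contains an unknown connected solution with sufficient probability. Nederlof [23] gave deterministic counting algorithms for planar graphs. Recently, Marx, Pilipczuk, and Pilipczuk [20] reached all minor-free classes with a randomized algorithm.

A second line of work concerns graphs of *growth rate* $\delta$, in which balls of radius $r$ have $O(r^\delta)$ vertices. Marx and Pilipczuk [19] obtained the randomized running time $2^{\tilde O(k^{1-1/(1+\delta)})}n^{O(1)}$ for paths and Steiner trees. They also showed that, for integers $\delta\ge3$, time $2^{k^{1-1/\delta-\varepsilon}}n^{O(1)}$ for paths would contradict ETH. The gap between the two exponents was left open.

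Both kinds of classes have *strongly sublinear separators*: their $m$-vertex subgraphs have balanced separators of size $O(m^\alpha)$ for some $\alpha<1$. This property is equivalent to polynomial expansion [11]. Besides minor-free classes [1], it holds for classes of bounded layered treewidth [8] and for intersection graphs of balls of bounded ply in any fixed dimension [21]. Such separators immediately give algorithms that are subexponential in $n$. Do they also give algorithms that are subexponential in $k$? To our knowledge, this has been open for directed paths.

The same question arises for *partial dominating set*, which asks for $k$ vertices that dominate as many vertices as possible. Fomin, Lokshtanov, Raman, and Saurabh [14] solved it in subexponential time on apex-minor-free graphs. The framework of [20] handles such problems on $K_{3,h}$-minor-free graphs, and its authors ask about other excluded minors. Dreier, Mock, and Rossmanith [7] showed that the problem is solvable in almost linear fpt time on all nowhere dense classes. They do not aim at a subexponential dependence on $k$, but their dynamic program resembles ours for paths.

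| Graph class | directed $k$-path | partial domination | Steiner tree |
|---|---|---|---|
| apex-minor-free | $\sqrt k$ [13] | $\sqrt k$ [14] | $\sqrt k$ [13] |
| minor-free | $\sqrt k$ [20] | $\boldsymbol{\sqrt k}$ (Thm. 2) | $\sqrt k$ [20] |
| growth rate $\delta$ | $\boldsymbol{k^{1-1/\delta}}$ (Cor. 3) | $\boldsymbol{k^{1-1/\delta+\varepsilon}}$ (Thm. 2) | $\boldsymbol{k^{1-1/\delta}}$ (Cor. 3) |
| separators $O(m^\alpha)$ | $\boldsymbol{k^{1-\gamma}}$ (Thm. 1) | $\boldsymbol{k^\alpha}$ (Thm. 2) | **hard** (Thm. 4) |

*Table 1. An entry $f$ stands for time $2^{\tilde O(f)}n^{O(1)}$. New results are in boldface. The algorithms of [13, 20] are randomized.*

### 1.1 Our Results

All our algorithms are deterministic. We say that a class has *$\alpha$-separators* if its $m$-vertex subgraphs have treewidth $O(m^\alpha)$. For $0<\alpha<1$ this is equivalent to the separator condition above. Our main result answers the question for paths.

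**Theorem 1.** *Let $\mathcal C$ have $\alpha$-separators, where $\alpha<1$, and let $\gamma=(1-\alpha)^2/10$. Given a directed graph with integer arc weights whose underlying graph is in $\mathcal C$, we can find a lightest directed path, or cycle, with exactly $k$ vertices in time $2^{\tilde O(k^{1-\gamma})}n^{O(1)}$.*

We do not know whether $1-\gamma$ can be lowered to $\alpha$. Under ETH it cannot be lowered further (Proposition 20). On minor-free classes the randomized algorithm of [20] remains faster.

For partial domination we do reach the exponent $\alpha$. Let $N_r[D]$ be the set of vertices at distance at most $r$ from $D$.

**Theorem 2.** *Let $\mathcal C$ have $\alpha$-separators, where $\alpha<1$, and let $r$ be fixed. For $G\in\mathcal C$ we can find a set $D$ of at most $k$ vertices that maximizes $|N_r[D]|$ in time $2^{\tilde O(k^\alpha)}n^{O(1)}$.*

A tool used in both proofs also determines the exponent for polynomial growth.

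**Corollary 3.** *Let $G$ belong to a class of growth rate $\delta\ge1$. In time $2^{\tilde O(k^{1-1/\delta})}n^{O(1)}$ we can compute a family of induced subgraphs of treedepth $\tilde O(k^{1-1/\delta})$ such that every connected set of at most $k$ vertices lies in one of them. In particular, directed paths and Steiner trees with $k$ vertices can be found within this time.*

One might expect Theorem 1 to come from a pattern covering theorem like those in [13, 19]. Such a theorem would apply to Steiner trees as well, and our last result rules this out.

**Theorem 4.** *There is a class with $\frac12$-separators on which the following holds unless $\mathrm{FPT}=\mathrm W[1]$. For no computable, nondecreasing, unbounded function $g$ can one decide in time $2^{k/g(k)}n^{O(1)}$ whether a given set of terminals lies in a tree with at most $k$ vertices.*

### 1.2 Techniques

The algorithm of Dreier, Mock, and Rossmanith [7] works bottom-up on a shallow decomposition tree. At every node, a solution is captured by a *cover system*, a small collection of disjoint clusters whose values are already in the table. The best cover system is then found with low treedepth colorings. Our path algorithm has a similar outline, but both the tables and the colorings have to become subexponential in $k$.

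In place of the colorings we construct $n^{O(k^\alpha)}$ subgraphs of treedepth $k^\alpha(\log n)^{O(1)}$ that cover all sets of $k$ vertices. Dvořák [10] already showed that, in these classes, deleting a small fraction of the vertices leaves polylogarithmic treewidth. We obtain the right exponent by embedding an expander into a flow, a method used for instance by Grohe and Marx [15]. Guessing the few solution vertices in a deleted set goes back to [6, 25].

These covers are useful only if $\log n$ is a small power of $k$, and the main work is to reach that situation. The decomposition tree cuts an optimal path into segments.

- Short segments can be confined to a small subgraph by representative families [2, 22].
- Long segments are rare, so the subtrees containing them can be looked up in the table. These subtrees form our cover system.

The difficulty is that one subtree may contain both a long segment and very many short ones. We use the short segments themselves to locate a place where such a subtree can be split. Keeping only a few of many interchangeable subtrees is familiar from Turing kernels for long paths [16].

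For Theorem 2, an irrelevant vertex argument in the style of [4, 14] leaves polynomially many candidates. As in [7], weak reachability then makes the objective a sum of local terms. Theorem 4 adapts the complementary binary encodings from the hardness proof in [7].

## 2 Preliminaries

### 2.1 Graphs

We write $|G|$ for the number of vertices of $G$. Logarithms are binary, and $\tilde O$ hides factors polylogarithmic in $k$. Hidden constants may depend on the graph class, on $\alpha$, and on $r$.

An *elimination forest* of $G$ is a rooted forest $T$ on $V(G)$ in which every edge of $G$ joins an ancestor and a descendant. Its *depth* is the largest number of vertices on a path from a root to a leaf. The smallest possible depth is the *treedepth* of $G$. The set $T_x$ consists of $x$ and its descendants.

### 2.2 Sparse Graph Classes

**Definition 5.** Let $c\ge1$ and $0\le\alpha<1$. A graph is *$(c,\alpha)$-separable* if each of its nonempty subgraphs $H$ satisfies $\operatorname{tw}(H)+1\le c|H|^\alpha$. A class has *$\alpha$-separators* if all its members are $(c,\alpha)$-separable for a common $c$.

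These classes have bounded expansion [11]. The next two propositions are needed only in Section 5.

**Proposition 6** ([17, 24]). *For every class of bounded expansion and every $r$ there are a constant $s$, a polynomial $N$, and a polynomial-time algorithm with the following behavior. Given $G$ from the class, a number $m$, and $A\subseteq V(G)$ with $|A|\ge N(m)$, it finds $S\subseteq V(G)$ with $|S|\le s$ and $m$ vertices of $A\setminus S$ whose pairwise distances in $G-S$ exceed $r$.*

### 2.3 Weak Coloring Numbers

Fix a linear order on $V(G)$. Let $d_u(v)$ be the length of a shortest path from $v$ to $u$ on which $u$ is the smallest vertex, or $\infty$ if there is none. Put $\mathrm{WReach}_r[v]=\{u: d_u(v)\le r\}$. Looking at the smallest vertex of a shortest path shows that

$$\operatorname{dist}(y,z)\le r\iff d_u(y)+d_u(z)\le r\ \text{ for some }u. \tag{1}$$

**Proposition 7** ([9]). *For every class of bounded expansion and every $r$, one can compute in polynomial time an order in which all sets $\mathrm{WReach}_r[v]$ have size $O(1)$.*

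### 2.4 Flows and Separators

A *routing* in $G$ assigns to every ordered pair of vertices a probability distribution on the paths between them. Its *load* on $x$ is the probability that the path drawn for a uniformly random pair contains $x$. We use the approximate max-flow min-cut theorem for vertex capacities in the following form.

**Proposition 8** ([18], see also [12]). *There are a constant $c_0$ and a polynomial-time algorithm with the following behavior. The input is a graph $G$ with $n\ge2$ vertices, positive costs $p(x)$, and $\sigma>0$. Suppose that $G$ has no routing whose load on every $x$ is at most $c_0p(x)\log n/\sigma$. Then the algorithm finds a partition $(A,S,B)$ of $V(G)$ with no edge between $A$ and $B$, with $A\cup S$ and $B\cup S$ nonempty, and with*
$$p(S)\le\sigma\,|A\cup S|\,|B\cup S|/n^2.$$

## 3 Low Treedepth Covers

Throughout this section $G$ is $(c,\alpha)$-separable and has at most $n$ vertices, where $n\ge2$. We keep the dependence on $c$ explicit and put
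$$\lambda=(c\log^3n)^{1/(1-\alpha)}.$$

### 3.1 Separators with Costs

**Lemma 9.** *Let $p\colon V(G)\to(0,1]$ have total cost at most $M$, where $M\ge1$. In polynomial time we can find a set $S$ with $p(S)=O(cM^\alpha\log^2n)$ such that every component of $G-S$ has at most $|G|/2$ vertices.*

*Proof.* Let $\sigma=c_1cM^\alpha\log^2n$ for a large constant $c_1$, and let $\kappa=\sigma/(c_0\log n)$. We first show that no induced subgraph $G[U]$ has a routing with load at most $p(x)/\kappa$ on every $x$.

Suppose that it has one. Take a cubic expander $F$ with $\kappa/2\le|F|\le\kappa$. Its treewidth is $\Omega(\kappa)$. Map the vertices of $F$ independently and uniformly to $U$. For each edge of $F$, draw a path between the images of its ends according to the routing. The expected number of paths through $x$ is at most $2p(x)$. By Markov's inequality, the union $H$ of the paths has at most $8M$ vertices with probability at least $3/4$.

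The edges of $F$ split into four matchings, and the paths of one matching are independent. By the Chernoff bound, with probability at least $3/4$ every vertex lies on $O(\log n)$ paths. Fix an outcome in which both events occur.

In an optimal tree decomposition of $H$, replace every vertex $x$ by the ends of those edges of $F$ whose paths contain $x$. The three paths at a vertex of $F$ have a connected union, so the result is a tree decomposition of $F$. Hence $\kappa=O(cM^\alpha\log n)$, which is a contradiction if $c_1$ is large enough.

Now start with $U=V(G)$. While $|U|>|G|/2$, apply Proposition 8 to $G[U]$. It returns $(A,S',B)$, and we may assume $|A|\le|B|$. Add $S'$ to $S$ and continue with $U=B$. If $U$ is a single vertex, we simply take $S'=U$. The cost of a step is at most
$$\sigma|A\cup S'|/|U|\le2\sigma|A\cup S'|/|G|.$$
The sets $A\cup S'$ of different steps are disjoint, so $p(S)\le2\sigma$. Each component of $G-S$ lies in one of the sets $A$ or in the final $U$. ∎

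### 3.2 From Separators to Covers

**Lemma 10.** *Let $a\ge1$ and $q=\lceil a\log n\rceil$. In time polynomial in $n$ and $a$ we can compute sets $A_1,\dots,A_q$ and elimination forests of the graphs $G-A_i$ of depth $O(a^{\alpha/(1-\alpha)}\lambda)$, such that every vertex lies in at most $3q/a$ of the sets.*

*Proof.* We first construct, for given positive vertex weights $\omega$, one such set $A$ with $\omega(A)\le\omega(V(G))/a$.

Let $\sigma'=O(cM^\alpha\log^2n)$ be the bound of Lemma 9. We can choose $M=\Theta(a^{1/(1-\alpha)}\lambda)$ such that $M\ge2a\sigma'\log n$. For a component $K$, apply Lemma 9 with the costs
$$p(v)=\min\{1,\,M\omega(v)/\omega(K)\}.$$
The resulting separator has at most $\sigma'$ vertices of cost one. Arrange them as a path at the top of the elimination forest for $K$. Its other vertices have total weight at most $\sigma'\omega(K)/M$, and we put them into $A$. Then recurse on the remaining components of $K$.

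The recursion has at most $2\log n$ levels, and the components on one level are disjoint. Thus $\omega(A)\le\omega(V(G))/a$. The depth is at most $2\sigma'\log n\le M/a$, as required.

Start with $\omega\equiv1$ and run this construction $q$ times, doubling the weights on $A_i$ after round $i$. If a vertex lies in $j$ of the sets, then $2^j\le n(1+1/a)^q$. This gives $j\le3q/a$. ∎

A *pattern cover for $k$* is a family of vertex sets such that every set of at most $k$ vertices is contained in a member. It has *depth* $d$ if every member comes with an elimination forest of depth at most $d$ for the subgraph it induces.

**Theorem 11.** *We can compute, in time polynomial in $n$ and in their size, pattern covers for $k$*

1. *of size $O(k\log n)$ and depth $(k\lambda)^{O(1)}$, and*
2. *of size $n^{O(k^\alpha)}$ and depth $O(k^\alpha\lambda)$.*

*Proof.* We may assume $k\le n$. By averaging, every set of at most $k$ vertices has at most $3k/a$ vertices in some set $A_i$ of Lemma 10.

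For the first cover, let $a=4k$ and take the sets $V(G)\setminus A_i$. For the second, let $a=k^{1-\alpha}$ and take all sets $(V(G)\setminus A_i)\cup Y$ with $Y\subseteq A_i$ and $|Y|\le3k^\alpha$. The vertices of $Y$ are placed above the elimination forest of $G-A_i$. ∎

### 3.3 Polynomial Growth

*Proof of Corollary 3.* Suppose that balls of radius $r\ge1$ have at most $Cr^\delta$ vertices. The same then holds in all subgraphs. We claim that an $m$-vertex subgraph has a set of $O(m^{1-1/\delta}\log m)$ vertices whose removal leaves components of size at most $m/2$.

Let $\rho=\lfloor(m/2C)^{1/\delta}\rfloor$. If $\rho<\log m$, the set of all vertices will do. Otherwise pick any vertex $v$. Some $i<\rho$ satisfies
$$|N_{i+1}[v]|\le m^{1/\rho}|N_i[v]|\le(1+\log m/\rho)\,|N_i[v]|.$$
Put $N_{i+1}[v]\setminus N_i[v]$ into the separator, delete $N_{i+1}[v]$, and repeat. Each piece $N_i[v]$ has at most $m/2$ vertices, and the separator has at most $m\log m/\rho$. This proves the claim. By recursion, the subgraph has treewidth $O(m^{1-1/\delta}\log^2m)$.

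A ball of radius $k$ has $O(k^\delta)$ vertices and is therefore $(O(\log^2k),1-1/\delta)$-separable. Apply Theorem 11(2) to each of the $n$ balls. Every connected set of at most $k$ vertices lies in one of these balls, so the union of the covers is the desired family. On each member, paths and Steiner trees are found by the usual dynamic programs [3]. ∎

## 4 Paths and Cycles

In this section we prove Theorem 1. Let $G$ be the underlying graph of the input, and assume $k\ge3$. If $\log n>k$, color coding [2] runs in polynomial time. We therefore assume $\log n\le k$.

Let $e$ be the number of arcs. Multiply all weights by $2^e$ and add $2^{i-1}$ to the weight of the $i$th arc. Lightest solutions under the new weights are lightest under the old ones, and *different sets of arcs now have different weights*.

### 4.1 Replace Paths with Requests

**Definition 12.** A *request* $R$ is a multiset of triples $(u,v,\ell)$, where the *endpoints* $u,v$ are vertices and the *lengths* $\ell\ge0$ sum to at most $k$. It is *positive* if all its lengths are positive.

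Let $U$ contain no endpoint of $R$. A *realization* of $R$ in $U$ chooses, for each triple, a directed walk from $u$ to $v$ with exactly $\ell$ inner vertices. All inner vertices of all walks must be distinct and must belong to $U$. We write $\operatorname{opt}(U,R)$ for the least total weight of a realization, or $\infty$ if there is none.

Paths with $k$ vertices correspond to the requests $\{(s,t,k-2)\}$ with $s\ne t$, and cycles to the requests $\{(s,s,k-1)\}$. A realization of a positive request uses no arc twice. Hence the arc set of an optimal one is unique.

To *split* a triple $(u,v,\ell)$ at $w$ means to replace it by $(u,w,\ell')$ and $(w,v,\ell'')$, where $\ell'+\ell''+1=\ell$.

**Lemma 13.** *Given a request $R$ with $\rho$ triples and an elimination forest of $G[U]$ of depth $d$, we can compute $\operatorname{opt}(U,R)$ in time $(k(d+\rho))^{O(d+\rho)}n^{O(1)}$.*

*Proof.* For a vertex $x$ with $j$ proper ancestors, we compute $\operatorname{opt}(T_x,R')$ for all requests $R'$ with at most $\rho+j$ triples whose endpoints are proper ancestors of $x$ or endpoints of $R$.

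Either $x$ is unused or one triple is split at $x$, and we try all possibilities. Afterwards, a triple of length zero is a single arc, and every other triple is realized within the subtree of one child. We add the children one at a time and store the best value for each submultiset of the triples. The trees of the forest are combined in the same way. ∎

The next lemma confines short pieces of an optimal realization to a small set.

**Lemma 14.** *For a set $U$, vertices $u,v$, and $\ell\ge1$, we can compute in time $k^{O(\ell)}n^{O(1)}$ a set $\Gamma(U,u,v,\ell)\subseteq U$ of size $k^{O(\ell)}$ with the following property. If an optimal realization in $U$ of a positive request has a subwalk from $u$ to $v$ with $\ell$ inner vertices, then these vertices lie in $\Gamma(U,u,v,\ell)$.*

*Proof.* Identify the vertices with $1,\dots,n$. Consider each of the first $k^3$ primes and each sequence of $\ell$ distinct residues modulo that prime. Compute a lightest walk from $u$ to $v$ whose inner vertices lie in $U$ and have these residues in this order, if one exists. This is a shortest path problem in a layered graph. Let $\Gamma(U,u,v,\ell)$ consist of the inner vertices of all these walks.

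Let $Z$ be the set of inner vertices of the optimal realization. The product of the pairwise differences in $Z$ is less than $n^{k^2}\le2^{k^3}$. So the vertices of $Z$ have distinct residues modulo one of our primes.

Take the walk computed for this prime and for the residues of the given subwalk. It is no heavier than the subwalk, and its inner vertices avoid the rest of $Z$. Substituting it gives another optimal realization. By uniqueness, the two walks have the same inner vertices. ∎

### 4.2 Skeletons

Fix vertices $s,t$, possibly equal, and an elimination tree $T$ of depth $d=k^{O(1)}$ for an induced subgraph of $G-\{s,t\}$. Let $\operatorname{up}(x)$ consist of $s$, $t$, and the proper ancestors of $x$. Put
$$b=\lceil k^\gamma\rceil,\qquad \tau=\lceil2k/b\rceil.$$
A request is *small at $x$* if it is positive, has at most $\tau$ triples, and has all its endpoints in $\operatorname{up}(x)$. There are $k^{O(\tau)}$ such requests. Our table will contain $\operatorname{opt}(T_x,R)$ for all $x$ and all $R$ that are small at $x$.

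Fix such a pair $x,R$. If $R$ has a realization in $T_x$, fix an optimal one $\mathcal P$ and let $Z$ be its set of inner vertices. The algorithm does not know $\mathcal P$.

A *skeleton* is a set $X\subseteq T_x$ that contains $x$ and is closed under taking ancestors within $T_x$. Its *branches* are the sets $T_y$ such that $y\notin X$ and the parent of $y$ is in $X$. They partition $T_x\setminus X$, and no edge joins two of them.

A *segment* is a maximal run of consecutive inner vertices of a walk of $\mathcal P$ that avoids $X$. Its *ends* are the two vertices just before and just after the run. A segment lies in a single branch $T_y$, and its ends lie in $\operatorname{up}(y)\subseteq X\cup\operatorname{up}(x)$.

For $L\ge1$, let $\Gamma_L(X)$ be the union of the sets $\Gamma(T_x,u,v,\ell)$ over all $u,v\in X\cup\operatorname{up}(x)$ and $1\le\ell\le L$. By Lemma 14,

$$\text{every segment with at most }L\text{ vertices is contained in }\Gamma_L(X). \tag{2}$$

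If $|X|=k^{O(1)}$, then $|\Gamma_L(X)|=k^{O(L)}$.

A segment is *tiny* if it has at most $b$ vertices. A branch is *crowded* if it contains more than $b^2$ tiny segments.

**Lemma 15.** *In time $k^{O(\tau)}n^{O(1)}$ we can list $k^{O(\tau)}$ skeletons, each of size $k^{O(1)}$, such that one of them has no crowded branch.*

*Proof.* Start with $X=\{x\}$. A *step* chooses a vertex $y'\in T_x$ such that $T_{y'}$ meets $\Gamma_b(X)$, and adds $y'$ and its ancestors in $T_x$ to $X$. We list all skeletons that can be reached in at most $2k/b^2$ steps. They have size $k^{O(1)}$. Each step has at most $d\,|\Gamma_b(X)|=k^{O(b)}$ choices, so the list has size $k^{O(k/b)}=k^{O(\tau)}$.

It remains to find a good sequence of steps. Write $z(y)=|Z\cap T_y|$. As long as there is a crowded branch $T_y$, choose a deepest vertex $y'\in T_y$ with
$$z(y')>z(y)-b^2.$$
Fewer than $b^2$ vertices of $Z$ lie in $T_y\setminus T_{y'}$. Therefore $T_{y'}$ meets a tiny segment, and by (2) it meets $\Gamma_b(X)$. So $y'$ is a legal choice.

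The step replaces $T_y$ by new branches of two kinds. Those rooted at children of $y'$ contain at most $z(y)-b^2$ vertices of $Z$, by the choice of $y'$. The others contain fewer than $b^2$.

No step is ever made inside a branch with at most $b^2$ vertices of $Z$. We show by induction that at most $2z/b^2-1$ steps are made inside a branch with $z>b^2$ vertices of $Z$. After the first step, let $j$ be the number of new branches with more than $b^2$ vertices of $Z$.

- If $j=0$, there is only one step, and $1\le2z/b^2-1$.
- If $j=1$, there are at most $1+2(z-b^2)/b^2-1$ steps.
- If $j\ge2$, there are at most $1+2z/b^2-j$ steps.

The bound holds in all three cases. Summing over the branches of $\{x\}$ gives at most $2k/b^2$ steps. ∎

### 4.3 Cover Systems

We now describe which branches are looked up in the table. Let $X$ be a skeleton and $R'$ a nonempty request. Among the branches $T_y$ for which $R'$ is small at $y$ and $\operatorname{opt}(T_y,R')$ is finite, call the $k+1$ with the smallest values the *favorites* of $R'$. If there are fewer, all of them are favorites.

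**Definition 16.** A *cover system* for $X$ and $R$ consists of the following.

1. A set $W\subseteq X$ with $|W|\le2\tau$, and a request obtained from $R$ by splitting once at every vertex of $W$.
2. A partition of this request into $R_0,R_1,\dots,R_m$, where only $R_0$ may be empty.
3. Distinct branches $T_{y_1},\dots,T_{y_m}$ such that $T_{y_j}$ is a favorite of $R_j$.

Its *remainder* is
$$U=\bigl(X\cup\Gamma_{b^3}(X)\bigr)\setminus\bigl(W\cup T_{y_1}\cup\dots\cup T_{y_m}\bigr),$$
and its *value* is $\operatorname{opt}(U,R_0)+\sum_{j=1}^m\operatorname{opt}(T_{y_j},R_j)$.

The split request has at most $3\tau$ triples. A skeleton of size $k^{O(1)}$ therefore has $k^{O(\tau)}$ cover systems.

**Lemma 17.** *Every cover system has value at least $\operatorname{opt}(T_x,R)$. If $\mathcal P$ exists and $X$ has no crowded branch, then some cover system attains this value.*

*Proof.* The sets $W,U,T_{y_1},\dots,T_{y_m}$ are pairwise disjoint subsets of $T_x$. Realizations of $R_0,\dots,R_m$ in $U,T_{y_1},\dots,T_{y_m}$ can thus be concatenated at $W$ to a realization of $R$. This proves the first statement.

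For the second, call a branch *deep* if it contains a segment with more than $b^3$ vertices. There are at most $k/b^3$ deep branches, and each contains at most $b^2$ tiny segments. Moreover, at most $k/b$ segments are not tiny. So the deep branches together contain at most
$$b^2\cdot k/b^3+k/b\le\tau$$
segments.

Let $W$ consist of those ends of these segments that lie in $X$. Cut the walks of $\mathcal P$ at $W$ and split $R$ accordingly. Each segment in a deep branch now corresponds to one triple. Let $T_{y_1},\dots,T_{y_m}$ be the deep branches, let $R_j$ consist of the triples of the segments in $T_{y_j}$, and let $R_0$ consist of the other triples. Then $R_j$ is small at $y_j$.

Suppose that $T_{y_j}$ is not a favorite of $R_j$. At most $k$ branches meet $Z$, so one of the $k+1$ favorites is disjoint from $Z$. Its optimal realization of $R_j$ is lighter than the one that $\mathcal P$ uses in $T_{y_j}$, because different arc sets have different weights. Exchanging the two contradicts the optimality of $\mathcal P$. Hence we have defined a cover system.

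An inner vertex of a walk for $R_0$ lies in $X\setminus W$ or in a segment of a branch that is not deep. By (2), it lies in $U$. The pieces of $\mathcal P$ therefore show that the value is at most the weight of $\mathcal P$. ∎

### 4.4 Dynamic Program

*Proof of Theorem 1.* Since $\log n\le k$, Theorem 11(1) gives a pattern cover for $k$ of size and depth $k^{O(1)}$. We try each of its members and each choice of $s$ and $t$. Remove $s$ and $t$ from the member, and turn its elimination forest into a tree $T$ by attaching all other roots to one of them. It suffices to compute the table for $T$, since the requests for a path and for a cycle are small at the root.

We fill the table bottom-up. For an entry $x,R$, list the skeletons of Lemma 15 and all their cover systems, and take the minimum value. This is correct by Lemmas 15 and 17. Every branch is rooted at a proper descendant of $x$, so the favorites and the values $\operatorname{opt}(T_{y_j},R_j)$ can be read from the table.

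It remains to compute $\operatorname{opt}(U,R_0)$. The remainder has $k^{O(b^3)}$ vertices. For $G[U]$, the parameter $\lambda$ of Section 3 is therefore $\tilde O(k^{9\gamma/(1-\alpha)})$. By the choice of $\gamma$,
$$\alpha+\frac{9\gamma}{1-\alpha}=1-\frac{1-\alpha}{10}\le1-\gamma.$$
Thus Theorem 11(2) gives a pattern cover for $k$ in $G[U]$ of size $2^{\tilde O(k^{1-\gamma})}$ and depth $\tilde O(k^{1-\gamma})$. The inner vertices of any realization of $R_0$ lie in one of its members. We apply Lemma 13 to every member and take the minimum. Since $R_0$ has at most $3\tau$ triples, this takes time $2^{\tilde O(k^{1-\gamma})}n^{O(1)}$.

Altogether there are $k^{O(\tau)}n^{O(1)}$ entries and cover systems, and $\tau=O(k^{1-\gamma})$. This gives the claimed running time. The path or cycle is recovered by storing a best choice with every entry. ∎

## 5 Partial Domination

In this section $G$ belongs to a class with $\alpha$-separators and $r$ is fixed. We first reduce the number of vertices that have to be considered for the solution.

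**Lemma 18.** *In polynomial time we can compute a set $A$ of size $k^{O(1)}$ that contains an optimal solution.*

*Proof.* Start with $A=V(G)$. Let $s$ and $N$ come from Proposition 6 for the radius $4r$, and let $m=k(r+2)^{2s}+1$. We show how to remove a vertex from $A$ as long as $|A|\ge N(m)$. Compute $S$ and a set $B\subseteq A\setminus S$ of $m$ vertices whose pairwise distances in $G-S$ exceed $4r$.

The *profile* $\varphi_D$ of a vertex set $D$ maps each $v\in S$ to $\operatorname{dist}(D,v)$, where values above $r$ are replaced by $\infty$. There are at most $(r+2)^s$ profiles. So $B$ has a subset $B'$ of more than $k(r+2)^s$ vertices that all have the same profile.

For a profile $\varphi$, let $\operatorname{Dom}(\varphi)$ be the set of all $y$ with $\varphi(v)+\operatorname{dist}(v,y)\le r$ for some $v\in S$. Let $\operatorname{Ball}(z)$ be the ball of radius $r$ around $z$ in $G-S$, and let it be empty for $z\in S$. Then

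$$N_r[D]=\operatorname{Dom}(\varphi_D)\cup\bigcup_{z\in D}\operatorname{Ball}(z). \tag{3}$$

For each profile $\varphi$, mark $k$ vertices $z\in B'$ with the largest values of $|\operatorname{Ball}(z)\setminus\operatorname{Dom}(\varphi)|$. Some $z\in B'$ remains unmarked, and we remove it from $A$.

To see that this is safe, let $D\subseteq A$ be an optimal solution that contains $z$. The ball of a vertex in $D\setminus\{z\}$ meets the ball of at most one vertex of $B'$. Hence one of the $k$ vertices marked for $\varphi_D$, say $z'$, has a ball disjoint from all balls of $D\setminus\{z\}$. Replacing $z$ by $z'$ does not change the profile of $D$. By (3) and the marking rule, it does not decrease $|N_r[D]|$. ∎

Fix an order from Proposition 7 for the radius $2r$. Let $G^*$ be the graph on $V(G)$ in which distinct vertices $u,v$ are adjacent if $u\in\mathrm{WReach}_{2r}[v]$ or vice versa. Every set $\mathrm{WReach}_r[y]$ is a clique of $G^*$, as one sees by concatenating two witnessing paths at $y$.

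**Lemma 19.** *The graph $G^*$ is $(O(1),\alpha)$-separable.*

*Proof.* Let $M\subseteq V(G)$. For each edge $uv$ of $G^*[M]$ with $u<v$, choose a path in $G$ that witnesses $u\in\mathrm{WReach}_{2r}[v]$. For $u\in M$, let $K_u$ be the union of $\{u\}$ and the chosen paths whose smallest vertex is $u$.

Each $K_u$ is connected, and $K_u$ meets $K_v$ for every edge $uv$ of $G^*[M]$. If $x\in K_u$, then $u\in\mathrm{WReach}_{2r}[x]$, so every vertex lies in $O(1)$ of these sets.

The graph $G^*[M]$ has $O(|M|)$ edges. Hence the union of all $K_u$ is a subgraph of $G$ with $O(|M|)$ vertices, and it has a tree decomposition of width $O(|M|^\alpha)$. Replacing each vertex $x$ by $\{u:x\in K_u\}$ yields a tree decomposition of $G^*[M]$ of width $O(|M|^\alpha)$. ∎

*Proof of Theorem 2.* Take $A$ from Lemma 18 and let $A^*=\bigcup_{z\in A}\mathrm{WReach}_r[z]$. This set has size $k^{O(1)}$.

An *assignment* is a partial function $f$ from $A^*$ to $A$ with at most $k$ fixed points such that $f(u)=z$ implies $u\in\mathrm{WReach}_r[z]$ and $f(z)=z$. Its *score* is the number of vertices $y\in V(G)$ for which some $u$ in the domain of $f$ satisfies
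$$d_u(y)+d_u(f(u))\le r.$$
By (1), the score is at most $|N_r[D]|$, where $D$ is the set of fixed points.

Conversely, let $D\subseteq A$ be optimal. For $u\in\bigcup_{z\in D}\mathrm{WReach}_r[z]$, let $f(u)$ be a vertex $z\in D$ that minimizes $d_u(z)$. This is an assignment with fixed point set $D$ and a domain of size $O(k)$. By (1), its score is $|N_r[D]|$.

Apply Theorem 11(2) to $G^*[A^*]$, with this $O(k)$ bound in place of $k$. By Lemma 19 we obtain a pattern cover of size $2^{\tilde O(k^\alpha)}$ and depth $\tilde O(k^\alpha)$. It suffices to find, for each member $U$, a best assignment whose domain lies in $U$.

The contribution of $y$ to the score depends only on the values of $f$ on $\mathrm{WReach}_r[y]\cap U$. This is a clique of $G^*[U]$, so it lies on a root path of the elimination forest. We evaluate the contribution at the deepest vertex of the clique. The condition that $f(u)=z$ implies $f(z)=z$ is checked along the edge $uz$, and values $z\notin U$ are forbidden.

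A dynamic program thus only has to remember the values of $f$ on the ancestors of the current vertex and the number of fixed points in its subtree. This gives $k^{\tilde O(k^\alpha)}$ states per vertex, and the theorem follows. ∎

## 6 Hardness Results

In this section we examine how far Theorem 1 can be extended, first to other problems and then to smaller exponents.

### 6.1 Beyond Paths

A segment of a path has two ends, however long it is. A long piece of a tree can be attached to the rest of the solution in many places. The following reduction uses these attachments to transmit a number in binary.

*Proof of Theorem 4.* We reduce from Grid Tiling. The input consists of sets $S_{i,j}\subseteq\{1,\dots,N\}^2$ for $1\le i,j\le m$. One has to choose $(a_{i,j},b_{i,j})\in S_{i,j}$ such that $a_{i,j}=a_{i+1,j}$ and $b_{i,j}=b_{i,j+1}$ wherever both sides are defined. This problem is $\mathrm W[1]$-hard with parameter $m$ [3]. We assume $N\ge2$ and encode numbers with $s=\lceil\log N\rceil$ bits.

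Cell $(i,j)$ occupies column $i+j$ and the $2s$ rows $(i-j)s+1,\dots,(i-j+2)s$. Cells in the same column occupy disjoint rows. Neighboring cells lie in consecutive columns and share exactly $s$ rows.

For every pair in $S_{i,j}$, create a path with one vertex in each row of the cell. Then add three kinds of terminals.

1. For each cell and each of its rows, add a terminal adjacent to all path vertices of this cell in this row.
2. For the $\ell$th row shared by two neighboring cells, add two terminals $p^0,p^1$. Consider a path of one of the two cells, and let $\beta$ be the $\ell$th bit of the coordinate on which the cells have to agree. Join the vertex of the path in this row to $p^\beta$ if the path belongs to the left cell, and to $p^{1-\beta}$ if it belongs to the right cell.
3. Add a root terminal adjacent to the first vertex of every path.

Let $k$ be the number of terminals plus $2sm^2$. Then $k=O(m^2s)$.

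**Correctness.** If the instance has a solution, the corresponding paths and the terminals induce a connected graph with $k$ vertices.

Conversely, consider a tree with at most $k$ vertices that contains all terminals. The terminals of the first kind force it to use at least one path vertex in every row of every cell. By the choice of $k$, it uses exactly one.

For a pair $p^0,p^1$, the two chosen vertices in its row supply exactly two edges, and each of the two terminals needs one. So the two bits agree, and all terminals other than the root are leaves. The chosen vertex in the last row of a cell must then reach the root along its own path. Consequently the tree contains one entire path from every cell, and these paths form a solution.

**Separators.** Consider a subgraph with $h$ vertices. Delete the root and the smallest residue class of rows modulo $\lceil\sqrt h\rceil$. This removes at most $\sqrt h+1$ vertices, and each remaining component lies in at most $\sqrt h$ consecutive rows.

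For such a component and each column, form a bag from the terminals that belong to a cell of this column or to a pair of cells involving it. There are at most five of them per row. Arrange these bags in a path. For each path of a cell, attach a leaf bag that consists of the bag of its column and its own vertices in the component. This is a tree decomposition of width $O(\sqrt h)$. Hence the constructed graphs form a class with $\frac12$-separators.

**Running time.** Suppose there were an algorithm as in the statement. If $g(k)\ge m^2$, then $2^{k/g(k)}=2^{O(s)}=N^{O(1)}$. Otherwise $k$ is bounded by a computable function of $m$. In both cases we solve Grid Tiling in fpt time. ∎

### 6.2 The Exponent

Finally, we record that subdivision gives a lower bound for every separator exponent.

**Proposition 20.** *Assume ETH and let $0<\alpha<1$. There is a class with $\alpha$-separators on which cycles with exactly $k$ vertices cannot be found in time $2^{o(k^\alpha)}n^{O(1)}$.*

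*Proof.* Under ETH, Hamiltonicity of $N$-vertex graphs of maximum degree three cannot be decided in time $2^{o(N)}$. Subdivide every edge of such a graph $s=\lceil N^{1/\alpha-1}\rceil$ times. The original graph is Hamiltonian if and only if the new one has a cycle with $k=N(s+1)$ vertices, and $k^\alpha=\Theta(N)$.

A subgraph with $h$ vertices contains at most $h/s$ of the subdivided edges completely. Its treewidth is therefore $O(\min\{N,1+h/s\})=O(h^\alpha)$. ∎

Without the subdivision, the same argument excludes time $2^{o(k)}n^{O(1)}$ on graphs of maximum degree three. The separator assumption in Theorem 1 can therefore not be weakened to bounded expansion.
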